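# Which backward stochastic Volterra integral equations satisfy a comparison theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yong left open the comparison problem for general backward stochastic Volterra integral equations (BSVIEs). For scalar equations with a regular deterministic Lipschitz generator, we determine exactly when comparison holds in *some* closed vector order on adapted processes. There are five families of such generators. One of them gives a nonlinear comparison theorem involving all of $Y(s)$, $Z(t,s)$ and $Z(s,t)$. We also give necessary and sufficient conditions for the integrated order of Wang and Yong, and a converse comparison theorem for the pointwise order in every dimension.

## 1. The problem and the results

Let $W$ be a one-dimensional Brownian motion with its augmented filtration, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $\Delta=\{0\le t\le s\le T\}$, and let $H$ be the Hilbert space of square-integrable progressively measurable processes on $[0,T]$. Consider

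$$Y(t)=\psi(t)+\int_t^T g\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds-\int_t^T Z(t,s)\,dW_s. \tag{1}$$

The free term $\psi\in L^2([0,T]\times\Omega)$ is $\mathcal F_T$-measurable and need not be adapted. By a solution we mean an adapted M-solution, so that $Y(s)=EY(s)+\int_0^sZ(s,t)\,dW_t$.

We use Yong's theorem [12]. If $g(t,s,y,z,\zeta)$ is progressively measurable in $s$, uniformly Lipschitz in $(y,z,\zeta)$ and bounded at the origin, then (1) has a unique solution. Moreover, $\psi\mapsto Y^\psi\in H$ is Lipschitz.

### Previous results

For backward differential equations, Hu and Peng [6] found necessary and sufficient conditions for comparison. For (1), Wang and Yong [11] gave sufficient conditions. In the scalar case they are as follows.

- Pointwise comparison holds if $g$ is independent of $\zeta$ and nondecreasing in $y$.
- It also holds for $g=h(t,s,y)+B(s)z$, under monotonicity assumptions in $t$ on the data. They asked whether, for linear equations, $B(s)$ can be replaced by $B(t,s)$.
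- If $g=A(t,s)y+C(t)\zeta$ and $A$ is nondecreasing in $s$, comparison holds in the *integrated order*
$$\mathcal W=\Big\{Y\in H:\ E_t\int_t^TY(s)\,ds\ge0\ \text{ for all }t\Big\}.$$

They called the problem for general (1) "widely open". Later comparison theorems cover quadratic growth [9], jumps [7], doubly stochastic equations [8] and the associated path-dependent PDEs [10]. These concern generators independent of $\zeta$; see [8, Remark 4.3]. To my knowledge, no classification has been obtained.

### Setting

An **order** is a closed convex cone $\mathcal K\subset H$ with $\mathcal K\cap(-\mathcal K)=\{0\}$. Both $\{Y\ge0\}$ and $\mathcal W$ are orders. We say that **comparison holds in $\mathcal K$** if
$$\psi^0\le\psi^1\quad\Longrightarrow\quad Y^{\psi^1}-Y^{\psi^0}\in\mathcal K .$$
This also compares equations with generators $g^0\le g\le g^1$, because the differences $g^i-g$ can be absorbed into the free terms.

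A deterministic generator is **regular** if it satisfies the following two conditions.

**(R)** The function $g$ is continuous and uniformly Lipschitz in $p=(y,z,\zeta)$. There is a set $D$ of full Lebesgue measure such that, for $p\in D$, every $g(t,s,\cdot)$ is differentiable at $p$ and $\nabla_p g(\cdot,\cdot,p)\in C^2(\Delta)$.

**(CT)** (Constant type.) Each of the following properties of $g(t,s,\cdot)$ on $D$ holds for all $(t,s)\in\Delta$ or for none: $g_y=0$; $g_\zeta=0$; $g_y$ is constant; $g_z$ is constant; $g_\zeta$ is constant.

Every Lipschitz function $g(y,z,\zeta)$ is regular. So are $w(t,s)f(y,z,\zeta)$ and $w_1f_1(y)+w_2f_2(z)+w_3f_3(\zeta)$, for Lipschitz $f,f_i$ and nowhere vanishing weights in $C^2(\Delta)$.

For a nowhere vanishing $C\in C^2(\Delta)$, put
$$c(t)=C(t,t),\qquad k(t,s)=C(t,s)/c(t),\qquad \lambda(t)=(\partial_1k)(t,t).$$
Define $\pi\in C(\Delta)$ by
$$\partial_tk(t,s)=\lambda(t)k(t,s)-\int_t^s\pi(t,r)k(r,s)\,dr. \tag{2}$$
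Differentiation in $s$ turns (2) into a Volterra equation of the second kind, so $\pi$ exists and is unique.

### New results

**Theorem 1 (classification).** For a regular scalar generator, the following are equivalent.

(a) Comparison holds in some order.

(b) Some order contains $Y^{\psi+\xi}-Y^\psi$ for every $\psi$ and every time-independent $\xi\in L^2(\mathcal F_T)$ with $\xi\ge0$.

(c) The generator belongs to one of the following families.

- **(F1)** $g$ is affine in $(y,z,\zeta)$.
- **(F2)** $g=h(t,s,y,z)$, nondecreasing in $y$.
- **(F3)** $g=h(t,s,y)+B(t,s)z$.
- **(F4)** $g=h(t,s,z)+C(t,s)\zeta$.
- **(F5)** $g=F\big(t,s,z+\kappa(t,s)y\big)-\mu(t,s)y+C(t,s)\zeta$. Here $C,\kappa\in C^2(\Delta)$ vanish nowhere and $\mu(t,s)=c(s)\kappa(t,s)$. We require $\pi\ge0$, with $\pi\equiv0$ if $\mu<0$. Every difference quotient $\beta$ of $F(t,s,\cdot)$ must satisfy
$$\kappa\beta\ge0,\qquad S_\beta(t,s):=-\partial_s\mu(t,s)-\lambda(s)\mu(t,s)-\mu(s,s)\kappa(t,s)\beta\ge0. \tag{3}$$

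In particular, the generators $|\zeta|$, $\ \tanh y+\zeta\ $ and $-y+|z|$ admit no comparison theorem in any order.

For $a\in C^1(\Delta)$, write
$$a^\sharp(t,s)=\partial_sa(t,s)+\lambda(s)a(t,s)-\int_t^sa(t,r)\pi(r,s)\,dr .$$

**Theorem 2 (integrated order).** Let $g$ be regular, scalar and dependent on $\zeta$.

(i) If $g$ is not affine, comparison holds in $\mathcal W$ if and only if $g$ belongs to (F4) or (F5), $\pi\ge0$ and $1^\sharp\ge0$.

(ii) If $g=A(t,s)y+C(t,s)\zeta+g_0(t,s)$, it holds if and only if $\pi+A^\sharp\ge0$ and $1^\sharp\ge0$.

For $C=C(t)$ we have $\lambda=\pi=0$. Thus the condition $\partial_sA\ge0$ of [11] is also necessary.

**Corollary 3.** Let $g(y,z,\zeta)$ be any Lipschitz function that depends on $\zeta$. Comparison holds in $\mathcal W$ if and only if $g=ay+c\zeta+d$, or
$$g=F(z+\kappa y)+c(\zeta-\kappa y)\quad\text{with $\kappa F$ nondecreasing and } c\kappa\le0 .$$

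For example, comparison holds in $\mathcal W$ for $(y+z)^++y-\zeta$. By Theorem 1, it holds in no order for $(y+z)^++2y-\zeta$.

**Theorem 4 (pointwise order, any dimension).** Let $g:\Delta\times\mathbb R^{3n}\to\mathbb R^n$ satisfy (R). If componentwise pointwise comparison holds, then:

(i) $g$ is independent of $\zeta$;

(ii) $g^i$ depends on $z$ only through $z^i$;

(iii) for each $i$ and $(t,s)$, either $\partial_{z^i}g^i(t,s,\cdot)$ is constant, or $g^i(t,s,\cdot)$ is nondecreasing in every component of $y$.

If the first alternative in (iii) never occurs, these conditions are also sufficient.

Section 7 also answers the question about $B(t,s)$ in the negative.

**Scope.** The sufficiency proofs allow $h$ and $F$ to be random. Necessity is proved for deterministic generators. For (F3), and for affine generators with variable coefficients involving both $z$ and $\zeta$, we construct an order but do not determine when it can be taken to be a classical one.

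**Method.** We reduce necessity to a deterministic control problem. Testing with exponential martingales is the S-transform of white noise analysis, and rapid switching is the classical relaxation method of control theory. Cañadas and Friesen [4] characterize comparison for forward Volterra equations through a support theorem. Our conditions on $\pi$ and $1^\sharp$ are counterparts of complete positivity [5], which underlies the invariance results for forward equations in [1, 2, 3].

## 2. Linear equations

Call a linear operator $\mathcal N$ on $H$ *Volterra* if $E|\mathcal NY(t)|^2\le K\int_t^TE|Y(s)|^2ds$. Then $\|\mathcal N^j\|^2\le(KT)^j/j!$. Hence $(\mathrm{Id}-\mathcal N)^{-1}=\sum_j\mathcal N^j$, and this inverse preserves nonnegativity if $\mathcal N$ does.

Let $g=Ay+Bz+C\zeta$ have bounded coefficients, with $A,B$ progressively measurable in $s$ and $C$ deterministic. Define $M$ by $d_sM(t,s)=M(t,s)B(t,s)\,dW_s$ and $M(t,t)=1$. The formula for linear backward differential equations gives
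$$Y=\hat\psi+\mathcal LY,\qquad \hat\psi(t)=E_t[M(t,T)\psi(t)], \tag{4}$$
where
$$\mathcal LY(t)=E_t\int_t^TM(t,s)A(t,s)Y(s)\,ds+\int_t^TC(t,s)Z(s,t)\,ds .$$
Here $Z(s,t)$, for $t<s$, is determined by $Y$ through martingale representation.

Conversely, suppose $Y\in H$ satisfies (4). Solve (1) with generator $Bz$ and free term $\psi(t)+\int_t^T(AY(s)+CZ(s,t))\,ds$. The first component of this solution is $\hat\psi+\mathcal LY=Y$, so $Y$ solves the linear BSVIE. Taking $\psi$ adapted, we see from Yong's theorem that $\mathrm{Id}-\mathcal L$ is an isomorphism of $H$.

Now let $C\in C^2(\Delta)$ vanish nowhere. For $Y\in H$, set
$$V(t)=E_t\int_t^Tk(t,s)Y(s)\,ds,\qquad U(t)=\int_t^Tk(t,s)Z(s,t)\,ds,$$
and write $\Pi V(t)=E_t\int_t^T\pi(t,s)V(s)\,ds$. Apply Itô's formula to $r\mapsto k(r,s)E_rY(s)$ on $[t,s]$, integrate in $s$, and use (2). This gives
$$-dV=(Y-\lambda V+\Pi V)\,dt-U\,dW,\qquad V(T)=0. \tag{5}$$
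For $a\in C^1(\Delta)$, Itô's formula for $s\mapsto a(t,s)V(s)$ then gives
$$\int_t^TaY\,ds=a(t,t)V(t)+\int_t^T\big[(\partial_sa+\lambda a)V-a\,\Pi V\big]ds+\int_t^TaU\,dW. \tag{6}$$
In such integrals, functions of one variable are evaluated at $s$ and kernels at $(t,s)$. Conditioning yields
$$E_t\int_t^TaY\,ds=a(t,t)V(t)+E_t\int_t^Ta^\sharp V\,ds. \tag{7}$$

**Lemma 5.** Let $u,c,\varpi$ be bounded and deterministic, with $\varpi\ge0$. There is a positive Volterra operator $\mathcal R$ such that
$$-dV=\Big(X+uV+cU+E_t\int_t^T\varpi V\,ds\Big)dt-U\,dW,\qquad V(T)=0,$$
with $X,U,V\in H$, implies $V=\mathcal RX$.

*Proof.* Let $\mathcal GX(t)=E_t\int_t^T\Gamma(t,s)X(s)\,ds$, where $\Gamma(t,s)=\exp\big(\int_t^sc\,dW+\int_t^s(u-c^2/2)\,dr\big)$. Let $\mathcal PV(t)=E_t\int_t^T\varpi V\,ds$. Then $V=\mathcal G(X+\mathcal PV)$, so we take $\mathcal R=\sum_j(\mathcal{GP})^j\mathcal G$. This operator is positive, and it is Volterra by Gronwall's inequality. ∎

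## 3. Sufficiency in Theorem 1

For each family we construct an isomorphism $\mathcal T$ of $H$, depending only on $g$, such that comparison holds in the order $\{Y:\mathcal TY\ge0\}$.

The difference $(Y,Z)$ of two solutions solves a linear equation whose coefficients are difference quotients of $g$. Its free term is $\psi=\psi^1-\psi^0\ge0$, so $\hat\psi\ge0$ in (4).

**(F1) and (F4).** The operator $\mathcal L$ does not depend on the solutions; in (F4) this is because $A=0$. Take $\mathcal T=\mathrm{Id}-\mathcal L$.

**(F2).** The operator $\mathcal L$ is positive and Volterra. Take $\mathcal T=\mathrm{Id}$, as in [11].

**(F3).** Here $M$ does not depend on the solutions, and $|A|\le L$, the Lipschitz constant. Put $\mathcal MY(t)=LE_t\int_t^TMY\,ds$ and $\mathcal T=(\mathrm{Id}-2\mathcal M)^{-1}$. Since $|\mathcal L^j\hat\psi|\le\mathcal M^j\hat\psi$ and $\mathcal T$ is positive,
$$\mathcal TY\ge\mathcal T\Big(\mathrm{Id}-\sum_{j\ge1}\mathcal M^j\Big)\hat\psi=(\mathrm{Id}-\mathcal M)^{-1}\hat\psi\ge0 .$$

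**(F5).** With $B(t,s)$ a random difference quotient of $F(t,s,\cdot)$, we have
$$Y(t)=\psi(t)+c(t)U(t)+\int_t^T\big[B(Z+\kappa Y)-\mu Y\big]ds-\int_t^TZ\,dW .$$
Define
$$X(t)=\mathcal TY(t)=Y(t)-c(t)U(t)+\mu(t,t)V(t),\qquad \tilde Z(t,s)=Z(t,s)+\mu(t,s)U(s).$$
The operator $\mathcal T$ is an isomorphism, because it equals $\mathrm{Id}-\mathcal L$ for the coefficients $(-\kappa(t,t)C,\,0,\,C)$. Substituting $Y=X+cU-\mu(t,t)V$ in (5) and applying Lemma 5 gives $V=\mathcal RX$.

Since $\mu(t,s)=c(s)\kappa(t,s)$, the terms in $U$ cancel in the identity
$$Z+\kappa Y=\tilde Z+\kappa X-\kappa\,\mu(s,s)V.$$
Using (6) with $a=\mu$, we obtain
$$X(t)=\psi(t)+\int_t^T\big[B\tilde Z+\kappa BX+S_BV+\mu\,\Pi V\big]ds-\int_t^T\tilde Z\,dW .$$
Therefore $X=\hat\psi+\mathcal NX$, where
$$\mathcal NX(t)=E_t\int_t^TM\big[\kappa BX+S_B\mathcal RX+\mu\,\Pi\mathcal RX\big]ds .$$
The conditions in (F5) make $\mathcal N$ a positive Volterra operator. Hence $X\ge0$.

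This proves (c)⇒(a). The implication (a)⇒(b) is immediate.

## 4. Reduction to deterministic equations

A **state field** is a Borel map $p(t,s)=(\eta(s),z(t,s),\zeta(t,s))$ taking finitely many values in $D$. Its first component does not depend on $t$.

Although $Z(s,t)$ is determined by $Y(s)$, we can linearize along any state field.

**Lemma 6.** Let $\mathcal K$ be an order. Let $\chi$ be a free term such that $Y^{\psi+\varepsilon\chi}-Y^\psi\in\mathcal K$ for all $\psi$ and all $\varepsilon>0$. For any state field, the solution $Y$ of the linear equation with coefficients $(A,B,C)=\nabla_pg(t,s,p(t,s))$ and free term $\chi$ belongs to $\mathcal K$.

*Proof.* For $s>1/n$, let $G_n(s)=\{W_s-W_{s-1/n}>1\}$ and
$$\bar Y_n(s)=\eta(s)+\frac{1_{G_n(s)}}{P(G_n(s))}\int_0^{s-1/n}\zeta(t,s)\,dW_t .$$
For $s\le1/n$, put $\bar Y_n=\eta$. Conditioning on $\mathcal F_{s-1/n}$ shows that the martingale integrand of $\bar Y_n(s)$ is $\bar Z_n(s,t)=\zeta(t,s)$ for $t<s-1/n$.

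Set $\bar Z_n(t,s)=z(t,s)$ on $\Delta$, and define $\bar\psi_n$ so that $(\bar Y_n,\bar Z_n)$ solves (1). The triple $\bar P_n=(\bar Y_n(s),\bar Z_n(t,s),\bar Z_n(s,t))$ equals $p(t,s)$ outside a subset of $\Delta\times\Omega$ whose measure tends to zero.

Let $Q=(Y(s),Z(t,s),Z(s,t))$. Then $(\bar Y_n,\bar Z_n)+(Y,Z)/n$ solves (1) with free term $\bar\psi_n+(\chi-e_n)/n$, where
$$e_n(t)=\int_t^T\Big(n\big[g(\bar P_n+Q/n)-g(\bar P_n)\big]-\nabla_pg(p)\,Q\Big)ds .$$
The integrand tends to zero in measure and is bounded by a constant times $|Q|$. So $e_n\to0$ in $L^2$. By Lipschitz dependence on the free term,
$$n\big(Y^{\bar\psi_n+\chi/n}-Y^{\bar\psi_n}\big)\to Y\quad\text{in }H. \qquad∎$$

For bounded deterministic $\theta$, let $\mathcal E^\theta_t=\exp(\int_0^t\theta\,dW-\frac12\int_0^t\theta^2dr)$. Take $\chi(t)=f(t)\mathcal E_T^\theta$, with $f$ bounded and deterministic. Substitution in (4) shows that the solution is $y(t)\mathcal E^\theta_t$, where
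$$y(t)=m(t,T)f(t)+\int_t^T\big[m(t,s)A(t,s)+\theta(t)C(t,s)\big]y(s)\,ds, \tag{8}$$
$$\partial_sm(t,s)=\theta(s)\,m(t,s)B(t,s),\qquad m(t,t)=1 .$$
Lemma 6 and formulas (4) and (8) also hold for systems, with the matrices in the order written.

Put $\mathcal K_\theta=\{y\in L^2(0,T):y\mathcal E^\theta\in\mathcal K\}$. We use three facts.

**(A)** The set $\mathcal K_\theta$ is a closed convex cone with $\mathcal K_\theta\cap(-\mathcal K_\theta)=\{0\}$. Hence it contains no affine line.

**(B)** If $y_n\in\mathcal K_{\theta_n}$ and $(y_n,\theta_n)\to(y,\theta)$ weak-* in $L^\infty$, then $y\in\mathcal K_\theta$.

Indeed, $y_n\mathcal E^{\theta_n}$ is bounded in $H$. Its inner product with $\varphi\mathcal E^\vartheta$ is $\int\varphi y_n\exp(\int_0^t\vartheta\theta_n)\,dt$, which converges to the corresponding expression for $(y,\theta)$. The processes $\varphi\mathcal E^\vartheta$, with $\varphi,\vartheta$ bounded and deterministic, are total in $H$. Finally, $\mathcal K$ is weakly closed.

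**(C)** Suppose the free terms and kernels of deterministic linear Volterra equations converge boundedly almost everywhere. Then the solutions converge in $L^2$. This follows from the Neumann series.

We also need a control lemma. Given $\varpi\in C(\Delta)$, write $\mathcal Pv(t)=\int_t^T\varpi v\,ds$. Call $v\in C^1[0,T]$ **reachable for $\varpi$** if
$$-v'=f+uv+\mathcal Pv,\qquad v(T)=0,$$
for some continuous $u$ and some continuous $f\ge0$.

**Lemma 7.** Fix $r<T$, $\alpha\in\mathbb R$ and $\gamma\in C[r,T]$. Suppose $\alpha v(r)+\int_r^T\gamma v\,ds\ge0$ for every reachable $v$. Then $\alpha\ge0$ and $\gamma\ge0$. If $\alpha>0$, then also $\varpi(r,\cdot)\ge0$.

*Proof.* A function $v\in C^1$ with $v(T)=0$ is reachable if $-v'-\mathcal Pv>0$ at every zero of $v$: take $u=-Nv$ with $N$ large. In particular, it is reachable if $v>0$ on $[0,T)$ and $v'(T)<0$. Concentrating such functions near a point gives $\alpha\ge0$ and $\gamma\ge0$.

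Suppose $\varpi(r,\cdot)$ is negative somewhere. Choose $r<\rho<s_1<T$ with $\varpi(\rho,s_1)<0$. Take $v>0$ on $(\rho,T)$ with $v(\rho)=v'(\rho)=v(T)=0$ and $v'(T)<0$, concentrated near $s_1$ so that $\mathcal Pv(\rho)<0$. Every $C^1$ extension that is negative on $[0,\rho)$ is reachable. We may therefore let $v(r)\to-\infty$ while $\|v\|_{L^1}$ stays bounded. This excludes $\alpha>0$. ∎

## 5. Necessity in Theorem 1

Assume (b). By Lemma 6, the solution of (8) with $f=1$ belongs to $\mathcal K_\theta$, for every state field and every $\theta$.

For a pair $p_1,p_1'\in D$, write $(\delta A,\delta B,\delta C)=\nabla_pg(\cdot,\cdot,p_1')-\nabla_pg(\cdot,\cdot,p_1)$. Call the pair **vertical** if both points have the same $y$-coordinate.

If $g_z(t,s,\cdot)$ is not constant, some vertical pair has $\delta B(t,s)\ne0$. Otherwise $g(y,z,\zeta)-g(y,0,\zeta)=\gamma(y)z$ for almost every $y$. The left side is Lipschitz in $y$ uniformly in $z$, which forces $\gamma$ to be constant. The same argument applies to $g_\zeta$.

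For a fixed base point $p\in D$, let $R$ be the solution operator of $y=f+\int_t^TAy\,ds$, where $A=g_y(\cdot,\cdot,p)$. Put $y_0=R1$. This function is continuous and $y_0(T)=1$.

### Step 1. The generator is affine in $\zeta$

Suppose $g_\zeta$ is not constant. By (CT), some vertical pair $p,p'$ has $\delta C(0,T)\ne0$. Choose small disjoint intervals $I\ni0$ and $J\ni T$ such that $\delta C$ has constant nonzero sign on $I\times J$ and $y_0>0$ on $J$.

Let $\sigma_n(t)=\operatorname{sign}\sin nt$. Use the state $p'$ where $(t,s)\in I\times J$ and $\sigma_n(t)=1$, and the state $p$ elsewhere. Take $\theta_n=\alpha\sigma_n1_I$, with $\alpha\in\mathbb R$.

Then $\theta_n\to0$ weak-*, $m_n\to1$ uniformly, and the solutions $y_n$ are uniformly bounded. Pass to a weak-* limit $y$ along a subsequence. Integrals of $y_n$ against a fixed bounded kernel converge pointwise and boundedly. Hence (8) becomes
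$$y(t)=1+\int_t^TAy\,ds+\tfrac12\,1_I(t)\int_J(\delta A+\alpha\,\delta C)\,y\,ds .$$
On $J$ we have $y=y_0$. As $\alpha$ varies, $y$ therefore traces a line with nonzero direction $R\big[1_I\int_J\delta C\,y_0\,ds\big]$. By (B), this line lies in $\mathcal K_0$, contradicting (A).

Thus $g=h(t,s,y,z)+C(t,s)\zeta$. By (CT), either $C\equiv0$ or $C$ vanishes nowhere.

### Step 2. Rapid switching

Fix $p\in D$, with coefficients $A,B$, and a bounded $\theta$. Take finitely many pairs $p_j,p_j'$, bounded functions $u_j$ and intervals $I_j$. Require $I_j=[0,T]$ unless the $j$-th pair is vertical. Put
$$(a,b)(t,s)=\sum_j1_{I_j}(t)\,u_j(s)\,(\delta_jA,\delta_jB)(t,s),$$
$$m(t,s)=\exp\int_t^s\big(B(t,r)\theta(r)+b(t,r)\big)dr .$$
We claim that $\mathcal K_\theta$ contains the solution of
$$y(t)=m(t,T)+\theta(t)q(t)+\int_t^Tm\,(Ay+aq)\,ds,\qquad q(t)=\int_t^TCy\,ds. \tag{9}$$

Choose disjoint intervals $O_j^\pm\subset[0,1)$ of length $\varepsilon$. Let $\chi^\pm_{j,n}(s)$ indicate that the fractional part of $ns$ lies in $O_j^\pm$. Define a state field by using:

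- $p_j'$ when $\chi^+_{j,n}(s)=1$ and $t\in I_j$;
- $p_j$ at all other points where $\chi^+_{j,n}(s)+\chi^-_{j,n}(s)=1$;
- $p$ elsewhere.

Take $\theta_n=\theta+\varepsilon^{-1}\sum_ju_j(\chi^+_{j,n}-\chi^-_{j,n})$. For fixed $\varepsilon$ and $t$, we have the following weak-* limits in $s$:
$$\theta_n\to\theta,\qquad A_n\to A_\varepsilon,\qquad A_n\theta_n\to A_\varepsilon\theta+a,\qquad B_n\theta_n\to B_\varepsilon\theta+b.$$
Here $(A_\varepsilon,B_\varepsilon)=(A,B)+O(\varepsilon)$ uniformly. In particular, $m_n(t,\cdot)$ converges uniformly.

Write the solution of (8) as $y_n=w_n+\theta_nq_n$, where
$$w_n(t)=m_n(t,T)+\int_t^Tm_nA_ny_n\,ds,\qquad q_n(t)=\int_t^TCy_n\,ds .$$
The $y_n$ are uniformly bounded by Gronwall's inequality. Hence $w_n$ and $q_n$ are uniformly Lipschitz on each interval cut out by the endpoints of the $I_j$. Along a subsequence they converge uniformly, to $w$ and $q$. It follows that, weak-*,
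$$y_n\to y:=w+\theta q,\qquad A_n(t,\cdot)y_n\to A_\varepsilon y+aq .$$
So $y$ solves (9) with $(A_\varepsilon,B_\varepsilon)$ in place of $(A,B)$, and $y\in\mathcal K_\theta$ by (B). Letting $\varepsilon\to0$ and using (C) proves the claim.

### Step 3. The case where $g_z$ is constant

If $C\equiv0$, then $g$ belongs to (F3). Otherwise choose $\rho<T$ so close to $T$ that $q_0:=\int_\rho^TC(\rho,s)y_0(s)\,ds\ne0$.

Apply (9) with $\theta=0$, one arbitrary pair, $I_1=[0,T]$ and $u_1=\alpha\varepsilon^{-1}1_{[\rho,\rho+\varepsilon]}$. Here $b=0$ and $m=1$. The term $aq$ contributes the kernel $\int_t^su_1(r)\delta A(t,r)C(r,s)\,dr$. As $\varepsilon\to0$, this converges boundedly almost everywhere to $\alpha1_{\{t<\rho<s\}}\delta A(t,\rho)C(\rho,s)$. Thus
$$y_0+\alpha q_0\,R\big[1_{[0,\rho)}\delta A(\cdot,\rho)\big]\in\mathcal K_0\qquad\text{for all }\alpha\in\mathbb R .$$
By (A), $\delta A(\cdot,\rho)=0$ for every pair. By (CT), $g_y$ is constant at every $(t,s)$. So $g$ belongs to (F1).

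### Step 4. The case where $g_z$ is not constant

By (CT) and compactness, there are finitely many vertical pairs with $\Sigma:=\sum_j(\delta_jB)^2>0$ on $\Delta$. Define
$$\kappa=\Sigma^{-1}\sum_j\delta_jA\,\delta_jB\in C^2(\Delta).$$
This function does not depend on the base point $p$.

For continuous $b$ we have $(\kappa b,b)=\sum_j\omega_j(\delta_jA,\delta_jB)$, where $\omega_j=b\,\delta_jB/\Sigma$. Each $\omega_j$ is a uniform limit of sums of functions $1_I(t)u(s)$. Hence the conclusion of Step 2 holds for $(a,b)=(\kappa b,b)$.

Take $\theta$ continuous. Then $m$ can be *any* positive $C^1$ function with $m(t,t)=1$, by choosing $b=\partial_sm/m-B\theta$. Integrate by parts in (9), using $q(T)=0$. This gives
$$\mathcal T_\theta y(t)=m(t,T)+\int_t^Tm(t,s)G_y(t,s)\,ds, \tag{10}$$
where
$$\mathcal T_\theta y(t)=y(t)-\big(\theta(t)-\kappa(t,t)\big)q(t),\qquad G_y(t,s)=Ay-\partial_s(\kappa q)-\kappa B\theta q .$$
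The operator $\mathcal T_\theta$ is an isomorphism of $L^2(0,T)$. Since $q'(t)=-C(t,t)y(t)+\int_t^T\partial_tC\,y\,ds$, equation (10) is a Volterra equation with bounded kernel. It contains no derivative of $m$.

Fix a continuous $f\ge0$, a number $\alpha\ge0$, and intervals $I,J$ with $\sup I<\inf J$. Choose uniformly bounded admissible $m_n$ such that $m_n\to\alpha1_{I\times J}$ almost everywhere and $m_n(t,T)\to f(t)$ for $t<T$. The boundary values can be arranged in thin strips along $s=t$ and $s=T$.

By (C), the limiting solution lies in $\mathcal K_\theta$. To the right of $I$ it agrees with $y:=\mathcal T_\theta^{-1}f$. Therefore
$$f+\alpha1_I\int_JG_y(\cdot,s)\,ds\ \in\ \mathcal T_\theta\mathcal K_\theta. \tag{11}$$
Taking $\alpha=0$ shows that this closed cone contains every nonnegative function. Letting $\alpha\to\infty$ shows that it contains $1_I\int_JG_y\,ds$. If $G_y$ were negative on $I\times J$, this would contradict (A). By continuity,
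$$G_y\ge0\ \text{ on }\Delta\qquad\text{whenever }y=\mathcal T_\theta^{-1}f,\ \ f\ge0. \tag{12}$$

If $C\equiv0$, take $f=1$. Then (12) says $A\ge0$ for every $p\in D$, so $g$ belongs to (F2).

Now suppose $C$ vanishes nowhere. Put $\mu(t,s)=c(s)\kappa(t,s)$ and $v=q/c$. By (2) and the definition of $\mathcal T_\theta$,
$$-v'=y-\lambda v+\Pi v,\qquad y(s)=f(s)+\big(c(s)\theta(s)-\mu(s,s)\big)v(s). \tag{13}$$
As $f$ and $\theta$ vary, $v$ runs through all functions reachable for $\pi$. Substitution gives
$$G_y=(A+\mu)f+(A+\mu-\kappa B)\,c\theta v-\big[(A+\mu)\mu(s,s)+\partial_s\mu+\lambda\mu\big]v+\mu\,\Pi v .$$

Fix $t\le s<T$. Bounded changes of $f$ and $\theta$ in a shrinking neighbourhood of $s$ change $v$ by a uniformly vanishing amount. So in (12) we may treat the values $f(s)\ge0$ and $\theta(s)\in\mathbb R$ as independent of $v$.

Varying $\theta(s)$ when $v(s)>0$, and then letting $f(s)\to\infty$, yields
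$$A+\mu=\kappa B\ge0. \tag{14}$$
Taking $f(s)=0$ yields
$$S_B(t,s)\,v(s)+\mu(t,s)\,\Pi v(s)\ge0\qquad\text{for every reachable }v. \tag{15}$$
By Lemma 7, $S_B\ge0$ and $\mu(t,s)\pi(s,\cdot)\ge0$. These conclusions extend to $s=T$ by continuity.

Identity (14) says that $g_y=\kappa g_z-\mu$ on $D$. Hence $h=F(t,s,z+\kappa y)-\mu y$, where $F(t,s,x)=h(t,s,0,x)$. The inequalities (3) hold for $\beta=F_x(t,s,x)$ at almost every $x$. They are affine in $\beta$, so they hold for all difference quotients.

If $g$ is independent of $y$, it belongs to (F4). Otherwise, (CT) and $g_y=\kappa(g_z-c)$ show that $\kappa$ vanishes nowhere. Since $B(t,s)$ takes at least two values as $p$ varies, $S_B(t,s)>0$ for some $p$. Lemma 7 and (15) now give $\pi\ge0$. If $\mu<0$, it follows that $\pi\equiv0$. So $g$ belongs to (F5).

This completes the proof of Theorem 1. ∎

## 6. The integrated order

**Proof of Theorem 2.** By (7),
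$$E_t\int_t^TY\,ds=V(t)+E_t\int_t^T1^\sharp V\,ds. \tag{16}$$

*Sufficiency.* It is enough to show $V\ge0$ for the difference of two solutions. In (F5), we have $V=\mathcal RX\ge0$ by Section 3. In (F4), substitute $Y=\hat\psi+cU$ into (5) and use Lemma 5. Neither argument requires $g$ to be non-affine. In case (ii), formulas (4) and (7) give
$$Y(t)=\hat\psi(t)+A(t,t)V(t)+E_t\int_t^TA^\sharp V\,ds+c(t)U(t).$$
So Lemma 5 applies with $\varpi=\pi+A^\sharp$.

*Necessity.* We have $\mathcal W_\theta=\{y:\int_t^Ty\,ds\ge0\text{ for all }t\}$. With $v(t)=\int_t^Tky\,ds$, formula (16) expresses membership as
$$v(t)+\int_t^T1^\sharp v\,ds\ge0\qquad\text{for all }t. \tag{17}$$

In case (i), Theorem 1 places $g$ in (F4) or (F5). Since $g$ is not affine, $g_z$ is not constant and Step 4 applies. By (11) with $\alpha=0$ and by (13), inequality (17) holds for every $v$ reachable for $\pi$.

In case (ii), equation (8) gives
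$$-v'=f+\big(A(t,t)+c\theta-\lambda\big)v+\int_t^T(\pi+A^\sharp)v\,ds .$$
Here $f\ge0$ and $\theta$ are arbitrary. So (17) holds for every $v$ reachable for $\pi+A^\sharp$.

In both cases, Lemma 7 with $\alpha=1$ gives the stated conditions. ∎

**Proof of Corollary 3.** For constant $C=c\neq0$ we have $\lambda=\pi=1^\sharp=0$. Sufficiency follows from the preceding proof.

For necessity, first let $g$ be non-affine. Family (F4) gives the stated form with $\kappa=0$. In (F5), the identity $g_y=\kappa(g_z-c)$ makes $\kappa$ constant. Since $F$ is not constant, (3) then says that $\kappa F$ is nondecreasing and $c\kappa<0$.

Now let $g=ay+bz+c\zeta+d$. If $ab=0$, then $g$ is in the list. If $a>0$ and $bc<0$, it is in the list with $\kappa=a/(b-c)$ and $F(x)=bx+d$. It remains to exclude $ab\ne0$ with $a<0$ or $bc>0$.

In (8), absorb $m(t,T)$ into $f\ge0$. Put $v=\int_t^Ty\,ds$ and $w=\int_t^Tmy\,ds$. In reversed time these start at zero and satisfy
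$$\dot v=f+aw+c\theta v,\qquad \dot w=\dot v+b\theta w .$$
Comparison requires $v\ge0$ for all bounded controls. Use $f=1$ and $\theta=0$ briefly to reach $v=w>0$, and then set $f=0$. The ratio $\rho=w/v$ starts at $1$ and satisfies
$$\dot\rho=a\rho(1-\rho)+\theta\big(c+(b-c)\rho\big),\qquad \dot v=(a\rho+c\theta)v .$$

We steer $\rho$ toward $-\operatorname{sign}(a)\infty$. This can be done at any speed, except near the possible zero $\rho^*=c/(c-b)$ of the coefficient of $\theta$. If $\rho^*$ lies on the way, our assumptions give $\rho^*\notin[0,1]$. The drift $a\rho^*(1-\rho^*)$ then carries $\rho$ across it in the desired direction with $\theta=0$.

So within time $T/2$ we can reach a state with $v>0$ and $-a\rho$ arbitrarily large. Setting $\theta=0$ for a further time $T/2$ multiplies $v$ by $1+\rho(e^{aT/2}-1)<0$. Hence comparison fails. ∎

**Remark.** Theorem 3.10 in the August 2012 arXiv version of [11] asserts integrated comparison for certain generators $h(t,s,y)+C(t)\zeta$ with nonlinear $h$. Its hypotheses include $\tanh y+\zeta$. By density of continuous free terms, its conclusion would give statement (b) of Theorem 1 for that generator. It therefore cannot hold as stated there.

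## 7. The pointwise order

**Proof of Theorem 4.** By Lemma 6, the solutions of (8) are nonnegative whenever $f\ge0$. Fix $p\in D$ and $t_0<T$, and let $I=[t_0,t_0+\varepsilon]$. Define $R$ as in Section 5.

(i) Take a continuous $f\ge0$ and $\theta=\alpha1_I$. Evaluating (8) on $I$ and letting $\varepsilon\to0$ gives
$$Rf(t_0)+\alpha\int_{t_0}^TC(t_0,s)Rf(s)\,ds\ge0\qquad\text{for all }\alpha\in\mathbb R .$$
So the integral vanishes. The functions $Rf$ span $C([0,T];\mathbb R^n)$, hence $C=0$.

(ii) Take $f=e_j1_I$ and let $\varepsilon\to0$. This shows that $m(t_0,T)$ has nonnegative entries for every $\theta$. Replacing $\theta$ by $\alpha\theta$ gives
$$m(t_0,T)=\mathrm{Id}+\alpha\int_{t_0}^TB\theta\,ds+O(\alpha^2).$$
Both signs of $\alpha$ are allowed, so $B$ is diagonal.

(iii) Let $t_0<r<T$, and suppose $\partial_{z^i}g^i(t_0,r,\cdot)$ is not constant. As in Section 5, there is a vertical pair $p_1,p_1'$ with $\delta B_{ii}(t_0,r)\ne0$. For small $\tau>0$, make the following choices:

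- for $s\in[r-2\tau,r-\tau)$, use $\theta=-\alpha/\tau$ and the state $p_1$;
- for $s\in[r-\tau,r)$, use $\theta=\alpha/\tau$, with state $p_1'$ if $t\in I$ and $p_1$ otherwise;
- elsewhere, use $\theta=0$ and the state $p$.

Take $f=e_j1_{[r,r+\eta]}$. Since $C=0$, the kernels remain bounded as $\tau\to0$. The limiting equation is
$$y(t)=f(t)+\int_t^TAy\,ds+1_I(t)\big(e^{\alpha\,\delta B(t,r)}-\mathrm{Id}\big)\int_r^TAy\,ds .$$
Evaluate its $i$-th component on $I$ and let $\varepsilon\to0$. This gives
$$(Rf)^i(t_0)+\big(e^{\alpha\,\delta B_{ii}(t_0,r)}-1\big)\int_r^T\big(A(t_0,s)Rf(s)\big)^i\,ds\ge0 .$$
As $\alpha$ is arbitrary, the integral is nonnegative. It equals $\eta A_{ij}(t_0,r)+o(\eta)$, so $A_{ij}(t_0,r)\ge0$ for every $p\in D$. Boundary points of $\Delta$ follow by continuity, since nonconstancy of $\partial_{z^i}g^i$ is an open condition in $(t,s)$.

For sufficiency, the difference of two solutions satisfies (4) with $C=0$, $B$ diagonal and $A$ entrywise nonnegative. Then $\hat\psi\ge0$ and $\mathcal L$ is a positive Volterra operator. ∎

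**The question about $B(t,s)$.** Take $g=-y+tz$ and $\psi(t)\equiv\mathcal E^\theta_T>0$, with $\theta=\alpha\varepsilon^{-1}1_{[T-\varepsilon,T]}$. All hypotheses of [11, Theorem 3.6] hold, except that $B$ depends on $t$. As $\varepsilon\to0$, the solution of (8) converges in $L^2$ to the solution of $y(t)=e^{\alpha t}-\int_t^Ty\,ds$, namely
$$y(t)=e^{\alpha t}\Big(1-\int_0^{T-t}e^{(\alpha-1)x}\,dx\Big).$$
For large $\alpha$, this is negative on $[0,T/2]$. So for small $\varepsilon$, the process $Y$ is negative on a set of positive measure. That theorem therefore does not extend to coefficients $B(t,s)$, on any time horizon.
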